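\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Ro}{R_{\rm opt}}
\newcommand{\cN}{\mathcal N}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\bf Photon Spheres and Anti-Photon Spheres of General Static Black Holes in Gauged Supergravity}

\bigskip
\underline{ABSTRACT}
\end{center}

We count the circular null orbits of static, spherically symmetric, non-extremal anti-de Sitter black holes in gauged supergravity, without assuming that the solution is known in closed form. In the abelian theories in five, six and seven dimensions, we prove that every electric black hole has exactly one photon sphere and no anti-photon sphere, whatever its scalar hair. The same holds in four dimensions when the fields are pairwise equal, and in Einstein-Maxwell-Dilaton theory with the Gao-Zhang potential and $a^2\le1$. It fails in the single-charge truncation of four-dimensional maximal supergravity, where we find the exact threshold. With the scalar boundary condition $\beta=c\,\alpha^2$, all electric black holes have a single photon sphere if and only if $c$ is at least its supersymmetric value $1/4$. For every smaller $c$, and for $\alpha=0$, we prove that there are black holes with two photon spheres and a stable anti-photon sphere outside the horizon. Magnetic black holes of this kind exist even with the supersymmetric boundary condition.

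\tableofcontents

\section{Introduction}

Light rays in a static spacetime project onto geodesics of its optical metric. For the spherically symmetric $D$-dimensional metric
\begin{equation}
ds^2=-A\,dt^2+\frac{dr^2}{A}+R^2\,d\Omega^2_{D-2}\,, \label{metric}
\end{equation}
the optical metric is
\begin{equation}
ds^2_{\rm opt}=\frac{dr^2}{A^2}+\Ro^2\,d\Omega^2_{D-2}\,,\qquad \Ro^2=\frac{R^2}{A}\,.
\end{equation}
Circular null geodesics lie at the stationary points of $\Ro$. A minimum carries unstable orbits and is called a photon sphere. A maximum carries stable orbits and is called an anti-photon sphere. An anti-photon sphere traps light, and it has been associated with slow decay of waves and with non-linear instability \cite{Keir,Cardoso}.

Cveti\v c, Gibbons and Pope \cite{CGP} examined closed-form static black holes of gauged and ungauged supergravity in $D=4,5,7$. In each case they found a single photon sphere outside the horizon and no anti-photon sphere, and they conjectured that energy conditions are responsible. Further closed-form dilatonic dyons have been treated in \cite{Iv1,Iv2}. Anti-photon spheres have since been found in quasi-topological electromagnetism \cite{Liu}, and numerically in an Einstein-Maxwell-scalar model with the coupling $e^{\alpha\phi^2}F^2$ \cite{Gan}. Guo et al.\ \cite{Guo} observed that the latter model obeys the dominant and strong energy conditions, and so contradicts the conjecture. These models do not come from supergravity. To our knowledge, no static spherically symmetric supergravity black hole with an anti-photon sphere outside its horizon has been found.

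In gauged supergravity the closed-form solutions are a small part of the solution space. A general regular horizon has one more parameter for each scalar, and the extra parameters govern the boundary conditions at infinity \cite{HM}. We therefore work directly with the field equations. Our results are the following.
\begin{itemize}
\item In the $U(1)^3$ theory in $D=5$, and the $U(1)^2$ theories in $D=6$ and $D=7$, \emph{every} static spherically symmetric non-extremal electric black hole has exactly one photon sphere and no anti-photon sphere. No condition on the fall-off rate of the scalars is needed. The same argument covers several four-dimensional theories.

\item In the single-charge truncation of four-dimensional $SO(8)$ gauged supergravity, the optical radius of an electric black hole has either one or three stationary points, counted with multiplicity. Write the scalar as $\psi=\alpha/R+\beta/R^2+\dots$, normalised so that the supersymmetric boundary condition is $\beta=\frac14\alpha^2$. Three stationary points are possible only if $\beta<\frac14\alpha^2$.

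\item This bound is sharp. For every boundary condition $\beta=c\,\alpha^2$ with $c<\frac14$, and for $\alpha=0$, there are electric black holes with two photon spheres and one anti-photon sphere. The closed-form electric solutions studied in \cite{CGP} lie exactly on the threshold.

\item By duality there are magnetic black holes with an anti-photon sphere for every $c>-\frac14$. Thus each of these boundary conditions, the supersymmetric one included, allows such black holes in the maximal theory.
\end{itemize}
All the arguments are analytic.

The paper is arranged as follows. In \S2 we put the field equations into a form suited to the problem and prove a general uniqueness theorem, which we apply to specific theories in \S3. In \S4 we turn to the single-charge theory in four dimensions, bound the number of photon spheres, and derive the condition on $\beta$. In \S5 we construct the black holes with an anti-photon sphere.

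\section{General Theory}

\subsection{Notation and basic formulae}

Let $n=D-3\ge1$ and $g>0$. All the theories we need have Lagrangians of the form
\begin{align}
\frac{\mathcal L}{\sqrt{-\det g_{\mu\nu}}}&=\mathcal R-\tfrac12\sum_iN_i(\partial\log X_i)^2-\tfrac14\sum_iN_iX_i^{-2}F_i^2-V\,,\label{lag}\\
V&=-\tfrac12n^2g^2\Big(W^2-\sum_iN_iX_i^2\Big)\,,\qquad W=\sum_iN_iX_i\,,
\end{align}
where the constant weights $N_i>0$ and the scalars $X_i>0$ obey
\begin{equation}
\sum_iN_i=\frac{2(n+1)}{n}\,,\qquad \prod_iX_i^{N_i}=1\,.
\end{equation}
The potential is a weighted form of the symmetric potentials of \cite{CGLP}. Setting $N$ fields of weight one equal to each other gives a field of weight $N$.

By a \emph{black hole} we mean a solution with metric (\ref{metric}) that has the following properties.
\begin{itemize}
\item $A$, $R>0$ and the $X_i$ are smooth functions of $r\in[0,\infty)$.
\item There is a non-degenerate horizon at $r=0$, so $A(0)=0$ and $A'(0)>0$, and $A>0$ for $r>0$.
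\item As $r\to\infty$, the $X_i$ approach their AdS values $X_i=1$, and $R/r$ approaches a positive constant.
\end{itemize}
Until \S5.4 the gauge fields are electric,
\begin{equation}
F_i=n\,Q_i\,X_i^2\,R^{-n-1}\,dt\wedge dr\,,
\end{equation}
with constants $Q_i$ that may vanish. We define
\begin{equation}
h_i=\frac{R^n}{X_i}\,,\qquad y_i=\frac{Q_i^2}{h_i^2}\,.
\end{equation}
The $h_i$ are analogues of the variables used in \cite{KV} to construct exact solutions. Note that $y_i\to0$ at infinity.

\subsection{The field equations and the optical radius}

On functions of $r$ we have $\Box f=R^{-n-1}(AR^{n+1}f')'$. Put $E_i=n^2y_i/R^2$ and $E=\sum_iN_iE_i$. The Einstein and scalar equations are
\begin{align}
\Box\log A&=\frac{nE-2V}{n+1}\,,\qquad
\Box\log R=\frac n{R^2}-\frac{E+2V}{2(n+1)}\,,\label{ein}\\
\Box\log X_i&=E_i-n^2g^2X_i(W-X_i)-\frac{n(E+2V)}{2(n+1)}\,,\label{scal}\\
(n+1)\frac{R''}{R}&=-\tfrac12\sum_iN_i\Big(\frac{X_i'}{X_i}\Big)^2\,.\label{con}
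\end{align}
The last term in (\ref{scal}) comes from the constraint on the $X_i$. Now let
\begin{equation}
P_i=AR^{n+1}\,\frac{h_i'}{h_i}\,,\qquad \cN=AR^{n+1}\,\big(\log\Ro^2\big)'\,.
\end{equation}
The combination $E+2V$ cancels from the equation for $h_i$, and $V$ cancels from the equation for $\Ro$. We are left with
\begin{align}
P_i'&=n^2R^{n-1}\Big[1-y_i+g^2R^2X_i(W-X_i)\Big]\,,& P_i(0)&=0\,,\label{P}\\
\cN'&=nR^{n-1}\Big[2-n\sum_iN_iy_i\Big]\,,& \cN(0)&=-A'R^{n+1}\big|_{r=0}<0\,.\label{N}
\end{align}
Up to a non-vanishing factor, $\cN$ is the function whose zeros were studied in \cite{Hod,CGP}. A zero with $\cN'>0$ is a photon sphere, and a zero with $\cN'<0$ is an anti-photon sphere. For a black hole, (\ref{N}) gives $\cN\to+\infty$ as $r\to\infty$, so there is at least one zero.

\subsection{Uniqueness of the photon sphere}

We shall prove the following theorem. \emph{Suppose that}
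\begin{equation}
N_i\ge\max\Big(1,\frac2{D-3}\Big)\qquad\text{\emph{whenever }}Q_i\ne0\,.\label{weights}
\end{equation}
\emph{Then the optical radius of every black hole has exactly one stationary point outside the horizon, and this point is a non-degenerate minimum.}

If all the charges vanish, the result is immediate from (\ref{N}). Otherwise, consider a field with $Q_i\neq0$. Since $N_i\ge1$ and $\sum_jN_j>2$, we have $W-X_i>0$, and so
\begin{equation}
P_i'>n^2R^{n-1}(1-y_i)\,.\label{Pineq}
\end{equation}
Let $r_i\ge0$ be the first point at which $y_i\le1$. Then $P_i(r_i)\ge0$. This is trivial if $r_i=0$, and otherwise it follows from $y_i'(r_i)\le0$. By (\ref{Pineq}), $P_i$ is positive just beyond $r_i$. As long as it stays positive, $y_i$ decreases and remains below 1, so that $P_i$ increases. Hence $P_i$ never returns to zero, and
\begin{equation}
y_i>1\quad\text{for } r<r_i\,,\qquad y_i'<0\quad\text{for } r>r_i\,.
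\end{equation}

Let $\hat r$ be the largest of the $r_i$. For $r<\hat r$, at least one $y_i$ exceeds 1. Since $nN_i\ge2$, the bracket in (\ref{N}) is then negative. For $r>\hat r$, all the non-zero $y_i$ decrease, and the bracket increases strictly towards 2. Thus $\cN'$ is negative on an initial interval, possibly empty, and positive beyond it. Since $\cN(0)<0$, the function $\cN$ has exactly one zero, and $\cN'>0$ there. This proves the theorem.

\section{Supergravity and Einstein-Maxwell-Dilaton Black Holes}

\subsection{Higher dimensions}

The abelian gauged supergravities in $D=5,6,7$ are collected in \cite{Chow}; see also \cite{ten}. For static spherically symmetric electric configurations the products $F_i\wedge F_j$ vanish, and the higher-degree forms can be set to zero. The Lagrangians then reduce to (\ref{lag}), with
\begin{center}
\begin{tabular}{c|c|c}
$D$ & weights of fields with a gauge potential & weight of the remaining field\\ \hline
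5 & $1,\,1,\,1$ & none\\
6 & $1,\,1$ & $2/3$\\
7 & $1,\,1$ & $1/2$
\end{tabular}
\end{center}
Condition (\ref{weights}) holds in each case. Therefore \emph{every electric black hole in these theories has one photon sphere and no anti-photon sphere.} For $D=5$ and $D=7$ this includes the closed-form results of \cite{CGP}. The two-charge theory of \cite{Chow} in arbitrary dimension has weights $(1,1,2/n)$, and is covered for all $D\ge5$.

\subsection{STU black holes in four dimensions}

The gauged STU model with vanishing axions has four fields of weight one, whereas (\ref{weights}) now requires $N_i\ge2$. The theorem therefore applies to the pairwise-equal truncation $(2,2)$ with arbitrary charges. It also applies to the truncations $(3,1)$ and $(2,1,1)$ when only the first field is charged.

For four independent fields there is a simple sufficient condition. \emph{If $h_i'(0)>0$ for all $i$, there is one photon sphere and no anti-photon sphere.} To see this, note that $R^4=h_1h_2h_3h_4$, so that (\ref{P}) becomes
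\begin{equation}
P_1'=1-y_1+g^2(h_2h_3+h_2h_4+h_3h_4)\,,
\end{equation}
and similarly for the other $P_i$. The right-hand sides are positive at the horizon, and they increase as long as all the $h_i$ do. Hence the $h_i$ increase everywhere, and $\cN$ is convex, which gives the result. The closed-form solutions of \cite{DL} have $h_i=r+\text{const}$, and so they satisfy the condition.

\subsection{Einstein-Maxwell-Dilaton black holes}

Take $D=4$ and two fields, of which only the first is charged, with
\begin{equation}
N_1=\frac4{1+a^2}\,,\quad N_2=\frac{4a^2}{1+a^2}\,,\quad X_1=e^{a\phi}\,,\quad X_2=e^{-\phi/a}\,.
\end{equation}
Then (\ref{lag}) is Einstein-Maxwell-Dilaton theory with dilaton coupling $a$ and the potential of Gao and Zhang \cite{GZ}. Condition (\ref{weights}) reads $a^2\le1$, and in this range the photon sphere of every electric black hole is unique. The rest of the paper concerns the case $a^2=3$, in which $N_1=1$.

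\section{Single-Charge Black Holes in Four Dimensions}

\subsection{Static solutions and boundary conditions}

Take weights $(1,3)$, with $Q_1=Q\ge0$ and $Q_2=0$. We write
\begin{equation}
h=h_1\,,\quad s=h_2\,,\quad y=\frac{Q^2}{h^2}\,,\quad \psi=\log\frac sh\,,\quad R^4=hs^3\,,\quad \Delta=AR^2\,.
\end{equation}
The Lagrangian is
\begin{equation}
\frac{\mathcal L}{\sqrt{-\det g_{\mu\nu}}}=\mathcal R-\tfrac38(\partial\psi)^2-\tfrac14e^{-3\psi/2}F_1^2+6g^2\cosh\frac\psi2\,.\label{KK}
\end{equation}
This is a consistent truncation of $SO(8)$ gauged supergravity \cite{DL,LPP}, and its solutions lift to eleven dimensions on $S^7$ \cite{ten}. At infinity the scalar behaves as
\begin{equation}
\psi=\frac\alpha R+\frac\beta{R^2}+O(R^{-3})\,.\label{psi}
\end{equation}
The boundary conditions $\beta=c\,\alpha^2$ and $\alpha=0$ preserve the AdS symmetry \cite{HM}. Since $s-h=R\,(e^{\psi/4}-e^{-3\psi/4})$, the expansion (\ref{psi}) is equivalent to
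\begin{equation}
s-h=\alpha+\frac{\beta-\frac14\alpha^2}{R}+O(R^{-2})\,.\label{sh}
\end{equation}
The closed-form electric black holes and the supersymmetric Coulomb-branch flows \cite{CGLP} have $s-h$ constant. They therefore obey $\beta=\frac14\alpha^2$, which is the boundary condition selected by maximal supersymmetry \cite{FPPW}.

From now on we set $g=1$. We also use the scaling $t\to t/\lambda$, $r\to\lambda r$ to set $\Delta'(0)=1$. Equations (\ref{ein}) and (\ref{scal}) are equivalent to
\begin{align}
\Big(\frac{\Delta h'}h\Big)'&=1-y+3s^2\,,\label{heq}\\
\Big(\frac{\Delta s'}s\Big)'&=1+2hs+s^2\equiv F\,,\label{seq}\\
\Delta''&=2+6hs+6s^2\,,\label{Deq}
\end{align}
and (\ref{N}) becomes
\begin{equation}
\cN'=2-y\,,\qquad \cN(0)=-1\,.\label{N4}
\end{equation}

We prescribe $Q$, $h(0)=h_0>0$ and $s(0)=s_0>0$. Integrating (\ref{heq})--(\ref{Deq}) twice from $r=0$ gives integral equations for $\log h$, $\log s$ and $\Delta/r$. These define a contraction on a short interval, or on a small complex disc. There is thus a unique regular solution, and it depends continuously on the data, together with its derivatives. We extend it to its maximal interval of existence. On that interval $\Delta'\ge1$, $\Delta\ge r$ and $s'>0$.

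For any positive function $f$ with $(\Delta f'/f)'=G$, one has the identity
\begin{equation}
\Big(\frac{\Delta^2f''}{f}\Big)'=\Delta\Big[G'+(2G-\Delta'')\frac{f'}f\Big]\,.
\end{equation}
When we apply it to $h$ and to $s$, the charge drops out:
\begin{equation}
\Big(\frac{\Delta^2h''}h\Big)'=6\Delta s\,(s'-h')\,,\qquad
\Big(\frac{\Delta^2s''}s\Big)'=-2\Delta s\,(s'-h')\,.\label{third}
\end{equation}
In particular $h''/h+3s''/s=0$. This is the remaining Einstein equation (\ref{con}), so every regular solution of (\ref{heq})--(\ref{Deq}) solves the full theory.

\subsection{A positivity property}

We use $s$ as the radial coordinate, denoting $d/ds$ by a dot, and introduce
\begin{equation}
u=1-\frac{h'}{s'}\,,\quad \sigma=-\frac{\Delta s''}s\,,\quad L=\Delta s'^2\,,\quad T=\frac Ls-hs^2\,,\quad z=s^2u-\sigma\,.
\end{equation}
Equation (\ref{seq}) gives
\begin{equation}
K\equiv\Delta's'=sF+\frac Ls+s\sigma=s^2(3h+s)+s+T+s\sigma\,.\label{K}
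\end{equation}
Using $\Delta h''=3h\sigma$ and (\ref{third}), we find
\begin{equation}
\dot h=1-u\,,\quad \dot L=K-2s\sigma\,,\quad
\dot u=-\frac{(3h+s-su)\,\sigma}{L}\,,\quad \dot\sigma=2su-\frac{K\sigma}{L}\,.\label{sys}
\end{equation}
Substitution of (\ref{K}) then yields the three relations on which our analysis rests:
\begin{align}
\dot T&=1+z\,,\label{Tdot}\\
\dot z&=\frac\sigma L\,\big(s+T+s\sigma+s^3u\big)\,,\label{zdot}\\
\frac{d(Lu)}{ds}&=(3h+s)\,z+u\,(s+T)\,.\label{Ludot}
\end{align}

We claim that \emph{if $h'(0)<0$, then $u$, $\sigma$ and $z$ are positive at every $r>0$ where the solution exists.}

Since $u(0)>0$, there is a maximal interval $I$, starting at the horizon, on which $u>0$. By (\ref{third}), $(\Delta\sigma)'=2\Delta ss'u$, so $\sigma>0$ on $I$ away from the horizon. At the horizon $T=-h_0s_0^2<0$. To control the region $T\le0$, let
\begin{equation}
w=\frac{hs\sigma}{Lu}\,.
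\end{equation}
Expanding (\ref{third}) at $r=0$ gives $s''/s=-ss'u$, while $s'=sF$ there. Hence $w(0)=hs/F<1$. From (\ref{K}) and (\ref{sys}),
\begin{equation}
\frac{\dot w}w=\frac{1-u}h-\frac1s+\frac{2hs^2}{Lw}-\frac{2sF}L+w\Big(\frac3s+\frac{1-u}h\Big)\,.
\end{equation}
At a point where $w=1$ and $T\le0$, that is $L\le hs^3$, this gives
\begin{equation}
\dot w=\frac{2(1-u)}h+\frac2s-\frac{2s(1+hs+s^2)}L\le-\frac{2u}h-\frac2{hs^2}<0\,.
\end{equation}
So $w$ cannot reach 1 on the initial part of $I$ where $T\le0$. On that part $z\ge s^2u(1-w)>0$. If $T$ reaches zero within $I$, then (\ref{Tdot}) and (\ref{zdot}) show that $T$ and $z$ both increase from there on. Thus $z>0$ on all of $I$. If $I$ ended at a point where the solution exists, we would have $u=0$ and $\sigma>0$ there, and so $z<0$. This is impossible, and the claim follows.

Consequently, when $h'(0)<0$ we have for $r>0$
\begin{equation}
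h''>0\,,\qquad s''<0\,,\qquad h'<s'\,,\qquad \dot T>1\,.\label{convex}
\end{equation}

\subsection{Behaviour at infinity}

We continue to assume $h'(0)<0$, and establish two facts.

First, \emph{if $h$ is bounded away from zero, then the solution exists for all $r$, $s\to\infty$, and $h'$ has a zero.} By (\ref{convex}), $s$ and $h$ grow at most linearly. The right-hand sides of (\ref{heq})--(\ref{Deq}) are therefore bounded on bounded intervals, and the solution is global. If $s$ were bounded, so would be $h<h_0+s$, and we would have $\Delta\le r+Cr^2$ for some constant $C$. But (\ref{seq}) gives $\Delta s'/s\ge r$, so $s'/s\ge1/(1+Cr)$, which is a contradiction. Hence $s\to\infty$. The right-hand side of (\ref{heq}) then tends to $+\infty$, and $h'$ is eventually positive.

Second, \emph{if $h'$ has a zero, then the solution is a black hole. Its scalar has the expansion (\ref{psi}), with}
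\begin{equation}
\alpha=\lim_{s\to\infty}(s-h)\,,\qquad \beta-\tfrac14\alpha^2=-2z_\infty<0\,,\qquad z_\infty=\lim_{s\to\infty}z\,,\label{ab}
\end{equation}
\emph{and $\alpha$ and $\beta$ depend continuously on the horizon data.}

Let the zero be at $r_m$. Since $h''>0$, it is unique, it persists under small changes of the data, and $h\ge h(r_m)$. The first fact therefore applies. Choose $s_1>\max(1,s(r_m))$ with $T(s_1)>0$. Below, $C$ and $\epsilon$ are positive constants that may change from line to line. They can be chosen uniformly for nearby horizon data.

For $s\ge s_1$, equations (\ref{sys}) and (\ref{zdot}) show that $u$ decreases, with $0<u\le u(s_1)<1$, and that $z$ increases. Hence $s/C\le h\le Cs$. Since $\sigma$ and $z$ are less than $s^2$, we also have
\begin{equation}
0<T\le Cs^3\,,\qquad s^4/C\le L\le Cs^4\,,\qquad K\le Cs^3\,.
\end{equation}
Thus $\dot\sigma\ge2su-C\sigma/s$. Integrating, and using the fact that $u$ decreases, gives $\sigma\ge s^2u/C$ for $s\ge2s_1$. Then (\ref{sys}) gives $\dot u\le-\epsilon u/s$, and so
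\begin{equation}
u\le Cs^{-\epsilon}\,.
\end{equation}
Because $z$ increases, (\ref{Tdot}) gives $T\le Cs(1+z)$. Integrating (\ref{Ludot}) then gives $s^2u\le C(1+z)$. Inserting these bounds and $\sigma<s^2u$ into (\ref{zdot}), we obtain
\begin{equation}
\dot z\le\frac{Cu\,(1+z)}s\le Cs^{-1-\epsilon}(1+z)\,.
\end{equation}
It follows that $z$ is bounded, and so $u=O(s^{-2})$ and $\dot z=O(s^{-3})$. Since $d(s-h)/ds=u$, both limits in (\ref{ab}) exist and are approached uniformly for nearby data. They are therefore continuous in the data. Moreover $z_\infty\ge z(s_1)>0$.

We now have $h=s+O(1)$, $T=O(s)$ and $L=s^4+O(s^3)$. The right-hand side of (\ref{Ludot}) is $4z_\infty s+O(1)$, so that
\begin{equation}
u=\frac{2z_\infty}{s^2}+O(s^{-3})\,,\qquad s-h=\alpha-\frac{2z_\infty}s+O(s^{-2})\,.
\end{equation}
Since $R=s+O(1)$, comparison with (\ref{sh}) gives (\ref{psi}) and (\ref{ab}). Finally, $d(\log s')/ds=-s\sigma/L=O(s^{-3})$, so $s'$ tends to a constant $k>0$. Hence $R/r\to k$ and $A/R^2\to k^{-2}$. Also $\dot R=1+O(s^{-2})$, so $g^{RR}=L\dot R^2/R^2=R^2+O(1)$. The solution is thus an asymptotically AdS black hole.

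\subsection{Photon spheres}

Consider any electric black hole of the theory (\ref{KK}).

Suppose that $h'(0)\ge0$. The right-hand side of (\ref{heq}) is then non-negative at the horizon. Its derivative, $2yh'/h+6ss'$, is positive as long as $h'\ge0$. Hence $h'>0$ for all $r>0$. By (\ref{N4}), $\cN$ is convex, and it has a single simple zero.

Suppose instead that $h'(0)<0$, which requires $Q\neq0$. Since $h\to\infty$, the derivative $h'$ has a zero, and (\ref{ab}) holds. By (\ref{convex}), $\cN''=2yh'/h$ has exactly one zero, which is simple. Rolle's theorem then allows $\cN$ at most three zeros, counted with multiplicity. Their number is odd, because $\cN$ passes from negative to positive values.

We have proved the following. \emph{The optical radius of an electric black hole has either one or three stationary points outside the horizon, counted with multiplicity. If it has three, then $\beta<\frac14\alpha^2$.} In particular, there is never more than one anti-photon sphere, and there is none for the boundary conditions $\beta=c\,\alpha^2$ with $c\ge\frac14$.

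\section{Black Holes with an Anti-Photon Sphere}

In this section we prove the converse, which with $g$ restored reads as follows. \emph{Fix $Q$ and $s_0$ with}
\begin{equation}
gQ\ge700\,,\qquad 0<g^2Qs_0\le10^{-5}\,.\label{range}
\end{equation}
\emph{For each $c\le\frac14-36/(gQ)^2$ there is an electric black hole with charge $Q$, horizon value $s(0)=s_0$ and $\beta=c\,\alpha^2$, which has exactly two photon spheres and one anti-photon sphere. There is also such a black hole with $\alpha=0$.} Every $c<\frac14$ is reached by taking $Q$ large enough. We have not tried to optimise the constants.

\subsection{A one-parameter family of solutions}

We again set $g=1$, and use a shooting argument. The remaining horizon datum $h_0$ is traded for
\begin{equation}
\eta=\frac{Q^2}{h_0^2}-1-3s_0^2>0\,.
\end{equation}
Then $h_0<Q$, and
\begin{equation}
h'(0)=-\eta h_0<0\,,\qquad s'(0)=s_0(1+2h_0s_0+s_0^2)\le2s_0\,.
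\end{equation}
In particular (\ref{convex}) holds, and $s\le s_0(1+2r)$.

Let $\mathcal G$ be the set of $\eta>0$ for which $h'$ has a zero $r_m$. By \S4.3, $\mathcal G$ is open and its members are black holes. We write $h_m$ and $s_m$ for the values at $r_m$, and put
\begin{equation}
Y=\max y=\frac{Q^2}{h_m^2}\,.
\end{equation}
The quantities $Y$, $\alpha$ and $\beta$ are continuous on $\mathcal G$.

At $\eta=0$ we have $h'>0$ for small $r>0$, as in \S4.4. By continuous dependence, all small $\eta>0$ belong to $\mathcal G$. As $\eta\to0$ we have $r_m\to0$, and so $Y\to1+3s_0^2<4$.

Next we show that
\begin{equation}
\mathcal G\subset\big(0,\tfrac1{10}\big)\,.\label{G}
\end{equation}
Suppose $\eta\ge\frac1{10}$. For $r\le20$ we have $s\le41s_0$. Also $s'-h'$ decreases, so it is at most $2s_0+\eta h_0$. Since $\Delta$ increases and $\Delta\ge r$, we have $\int_0^r\Delta\,dr\le\Delta^2$. As long as $r\le20$ and $h'\le0$, the first equation in (\ref{third}) therefore gives
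\begin{equation}
h''\le246\,h_0s_0\,(2s_0+\eta h_0)\le492\,\eta h_0\,Qs_0<\frac{\eta h_0}{40}\,.
\end{equation}
Thus $h'\le-\frac12\eta h_0$ for $r\le20$. Since $h$ must be positive, the solution ends at or before $r=2/\eta\le20$, without $h'$ having vanished. This proves (\ref{G}).

Let $(0,\eta_c)$ be the component of $\mathcal G$ adjacent to zero. Since $\eta_c\notin\mathcal G$, the first fact of \S4.3 shows that $h$ takes arbitrarily small values on the solution with $\eta=\eta_c$. By continuous dependence,
\begin{equation}
h_m\to0\,,\qquad Y\to\infty\qquad\text{as }\eta\uparrow\eta_c\,.
\end{equation}
Hence there is a largest $\eta_1\in(0,\eta_c)$ at which $Y=4$, and $Y\ge4$ on $[\eta_1,\eta_c)$.

\subsection{Photon spheres}

We now show that \emph{every black hole with $\eta\in[\eta_1,\eta_c)$ has two photon spheres and one anti-photon sphere.}

Convexity gives $h\ge h_0(1-\eta r)$. By (\ref{G}) we have $y(0)<1.11$, and so (\ref{N4}) implies
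\begin{equation}
\cN(2)\ge3-\int_0^2\frac{y(0)\,dr}{(1-\eta r)^2}=3-\frac{2y(0)}{1-2\eta}>3-\frac{2.22}{0.8}>0\,.
\end{equation}

At $r_m$ we have $u=1$, and (\ref{heq}) reduces to $3\sigma=1-Y+3s_m^2$. Therefore
\begin{equation}
z(r_m)=\tfrac13(Y-1)\ge1\,.\label{zm}
\end{equation}
Since $z<s^2u$, it follows that $s_m>1$. Because $s\le5s_0$ for $r\le2$, we also have $r_m>2$. Integrating (\ref{heq}) from the horizon to $r_m$, and using the concavity bound $s\ge s_mr/r_m$, we find
\begin{equation}
\int_0^{r_m}(y-1)\,dr=3\int_0^{r_m}s^2\,dr\ge r_ms_m^2\,.\label{int}
\end{equation}
Hence
\begin{equation}
\cN(r_m)=-1+r_m-\int_0^{r_m}(y-1)\,dr\le-1+r_m(1-s_m^2)<0\,.
\end{equation}

Thus $\cN$ is negative at $r=0$, positive at $r=2$, negative at $r=r_m$, and positive at large $r$. By \S4.4 it has exactly three zeros, all simple. The inner and outer ones are photon spheres, and the middle one is an anti-photon sphere.

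\subsection{Boundary conditions}

It remains to find which boundary conditions occur as $\eta$ ranges over $[\eta_1,\eta_c)$. Since $s-h$ increases with $r$, we have $\alpha>s_m-h_m>1-h_m$. Therefore $\alpha>0$ when $\eta$ is close to $\eta_c$.

Now take $\eta=\eta_1$. Then $h_m=Q/2$ and $z(r_m)=1$. Since $y\le4$, equation (\ref{int}) gives $s_m^2\le3$. At the horizon $s+T=s_0(1-h_0s_0)>0$, and this quantity increases. By (\ref{zdot}), $z$ therefore increases everywhere, and $z\le1$ for $s\le s_m$. Integrating (\ref{Tdot}) gives
\begin{equation}
0<T(s_m)<2s_m\,,\qquad L(s_m)=h_ms_m^3+s_mT(s_m)\le12h_ms_m\,.
\end{equation}

Consider the largest interval, starting at $s_m$, on which $z<2$ and $h>s$. On this interval $0<T<3s$, $u\le1$, and $h$ increases. By (\ref{Ludot}),
\begin{equation}
\frac{d(Lu)}{ds}\le2(3h+s)+4s\le12h\,,
\end{equation}
and so $Lu\le12hs$. Since $L>hs^3$, we obtain $\sigma<s^2u\le12$. Equation (\ref{zdot}) now gives
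\begin{equation}
\dot z\le\frac{12\,(s+3s+12s+12s)}{hs^3}\le\frac{672}{Qs^2}\,.
\end{equation}
Integrating this bound and the bound $u\le12/s^2$, with $1<s_m\le\sqrt3$, we find
\begin{equation}
z\le1+\frac{672}Q<2\,,\qquad s-h\le s_m+\frac{12}{s_m}-\frac Q2\le13-\frac Q2<0\,.
\end{equation}
Both conditions defining the interval hold with a fixed margin, so the interval extends to infinity. By (\ref{ab}), at $\eta=\eta_1$ we have
\begin{equation}
\alpha\le-\frac Q3\,,\qquad z_\infty\le2\,,\qquad \frac\beta{\alpha^2}=\frac14-\frac{2z_\infty}{\alpha^2}\ge\frac14-\frac{36}{Q^2}\,.
\end{equation}

Since $\alpha$ changes sign on $[\eta_1,\eta_c)$, it has a first zero $\eta_2$ there. This gives the black hole with $\alpha=0$. By (\ref{ab}), $\beta<0$ at $\eta_2$. The ratio $\beta/\alpha^2$ is thus continuous on $[\eta_1,\eta_2)$ and tends to $-\infty$ as $\eta\uparrow\eta_2$. It therefore takes every value $c\le\frac14-36/Q^2$, which completes the proof.

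Together with \S4.4, this shows that \emph{all electric black holes with $\beta=c\,\alpha^2$ have a single photon sphere if and only if $c\ge\frac14$.}

\subsection{Magnetic black holes}

The duality
\begin{equation}
F_1\to e^{-3\psi/2}\,{*F_1}\,,\qquad \psi\to-\psi
\end{equation}
preserves the field equations of (\ref{KK}) and leaves the metric unchanged. It exchanges electric and magnetic black holes, and it sends $c$ to $-c$. Its effect on boundary conditions has been discussed for closed-form solutions in \cite{AAGT}. It follows that \emph{all magnetic black holes with $\beta=c\,\alpha^2$ have a single photon sphere if and only if $c\le-\frac14$.}

The value $c=-\frac14$ lies in the range of the electric construction whenever (\ref{range}) holds. Hence \emph{maximal gauged supergravity, with the supersymmetric boundary condition for the scalars, has black holes with an anti-photon sphere for every magnetic charge of magnitude at least $700/g$.} More generally, every real $c$ satisfies $c<\frac14$ or $c>-\frac14$. None of the boundary conditions we have considered therefore excludes anti-photon spheres from both the electric and the magnetic sector.

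\section{Conclusions}

We have determined how far the uniqueness of the photon sphere, found in \cite{CGP} for closed-form solutions, extends in gauged supergravity. In the abelian theories in five, six and seven dimensions it holds for all static, spherically symmetric, non-extremal electric black holes. In four dimensions it fails in the single-charge sector, and there the supersymmetric boundary condition is the exact threshold for electric black holes.

The difference can be read from (\ref{P}) and (\ref{N}). The quantity $y_i$ can grow only while it exceeds 1. When $nN_i\ge2$, this happens before any photon sphere has formed. A field of weight one in four dimensions leaves a window $1<y<2$, in which a photon sphere can form while $y$ is still growing. The scalar potential can later halt the growth, so that the solution reaches AdS infinity instead of becoming singular.

The new black holes satisfy the null and strong energy conditions. Like AdS itself they violate the dominant energy condition, so they do not bear on the asymptotically flat conjecture of \cite{CGP}. We have not studied their dynamical or thermodynamic stability. We have also left open the maximum number of photon spheres for four independent charges or for dyons, and the Einstein-Maxwell-Dilaton theories with $a^2>1$ other than $a^2=3$.

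\end{document}
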